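\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\title[Periodicity and $p$-adic interpolation]
{Periodicity and the $p$-adic interpolation theorems of O'Desky and Richman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of O'Desky and Richman that a function
with $p$-integral $m$-values is $p$-adically continuous exactly when
$m_p\equiv m_1-1 \pmod p$. The proof uses one recurrence and the congruences
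of Fermat, Euler and Wilson, and it treats all primes alike. We also give a
direct verification of their interpolation theorem for the incomplete gamma
function.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give short, self-contained proofs of the two
principal theorems of O'Desky and Richman \cite{OR}. The first concerns the
values
\[
  \Gamma(n,r)=\int_r^\infty t^{n-1}e^{-t}\,dt
\]
of the incomplete gamma function at positive integers. Fix a prime $p$. Put
$q=p$ if $p$ is odd and $q=4$ if $p=2$, and write $\tau_p$ for the embedding
of $\QQ(e)$ in $\QQ_p$ that sends $1/e$ to $\exp_p(q)$.\footnote{The embedding
exists because $e$ and $\exp_p(q)$ are transcendental, by theorems of Hermite
and Mahler \cite{Mahler}. Only its restriction to $\ZZ[1/e]$ is used here.}

\begin{theorem}[{\cite[Theorem~1.1]{OR}}]\label{thm:gamma}
The series
\begin{equation}\label{eqn:gamma}
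  \Gamma_p(s,r)=\exp_p(qr)\sum_{k=0}^\infty r^{s-1-k}\,k!\binom{s-1}{k}
\end{equation}
defines a continuous function $\ZZ_p\times(1+p\ZZ_p)\to\ZZ_p$, and
$\Gamma_p(n,r)=\tau_p\Gamma(n,r)$ whenever $n$ and $r$ are positive integers
with $r\equiv1\pmod p$.
\end{theorem}

The statement in \cite{OR} has $q=p$ throughout. A change is needed at $p=2$
because the series for $\exp_2(2)$ diverges; this prime is also singled out in
\cite[\S2.5]{Buck1}.

\subsection{A congruence criterion for \texorpdfstring{$p$}{p}-adic continuity}

The second theorem is the harder one, and it is our main concern. Let
$f\colon\NN\to\QQ_p$ have $f(0)=1$. Its \emph{$m$-values} are the numbers
$m_1,m_2,\ldots\in\QQ_p$ determined by
\begin{equation}\label{eqn:mvalues}
  \sum_{n=0}^\infty f(n)\frac{X^n}{n!}=\exp g(X),
  \qquad
  g(X)=\sum_{k=1}^\infty m_k\frac{X^k}{k}.
\end{equation}
This agrees with the definition by symmetric functions in \cite{OR}, as one
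sees by putting $h_n=f(n)/n!$ in Newton's identity
$\sum h_nX^n=\exp(\sum p_kX^k/k)$. We call $f$ \emph{$p$-adically continuous}
if it extends to a continuous function on $\ZZ_p$.

\begin{theorem}[{\cite[Theorem~1.2]{OR}}]\label{thm:main}
Assume that $f\colon\NN\to\QQ_p$ has $f(0)=1$ and $m_k\in\ZZ_p$ for every
$k\ge2$. For $f$ to be $p$-adically continuous it is necessary and sufficient
that
\begin{equation}\label{eqn:criterion}
  m_p\equiv m_1-1\pmod p.
\end{equation}
\end{theorem}

The idea of the proof is that, when all the $m$-values are integral, shifting
the argument of $f$ by $p^j$ multiplies $f$ by the constant $f(p^j)$ modulo
$p^j$. Continuity does not require this constant to be $1$. It is enough that
its order be a power of $p$, and that can be read off from its residue modulo
$p$. The residue is $m_1-m_p$ for every $j\ge1$.

\subsection{Earlier proofs and related work}

The proof of Theorem~\ref{thm:main} in \cite{OR} passes through Mahler's
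theorem on finite differences to a Banach algebra of exponential generating
functions. It tests each factor $\exp(m_kX^k/k)$ with Legendre's formula,
proves that an infinite product of such factors converges, and removes the
term of degree $p$ by multiplying by $(1-X)^{m_p}$. Buckingham
\cite[\S5]{Buck2} proves sufficiency by estimating a radius of convergence,
under the stronger hypothesis that every $m_k/k$ is integral.

A second route goes through congruences for the cycle indicator of the
symmetric group $S_n$, whose value at $(m_1,\ldots,m_n)$ is $f(n)$. For
integral $m$-values, Carlitz \cite{Carlitz61} showed that
\[
  f(n+tp)\equiv(m_1^p-m_p)^tf(n)\pmod p.
\]
Bellagh and Oulebsir \cite{BO} raised the modulus to $tp$, with a possible
loss of a factor $2$ when $p=2$, and Theorem~\ref{thm:main} follows readily
from their result. Most of their proof is spent on the individual coefficients
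of the cycle indicator of $S_{tp}$, which they treat with Morita's gamma
function and an induction on the valuation of $t$. Kallat \cite{Kallat1}
determines $f(p^j)$ modulo $p^j$ for integer $m$-values, with separate
formulas at $p=2$. This recovers the continuity statement for $m$-values in
$\{0,1\}$ with an explicit period; see \cite[\S1.5]{Kallat2}.

Our proof is closest to this second route, and its two lemmas are known.
Lemma~\ref{lem:shift} is the last step of the proof in \cite{BO}, where it is
obtained for prime powers from the recurrence used below, and it appears for
all moduli in \cite{Kallat1}. Congruences of this kind go back to Chowla,
Herstein and Moore \cite{CHM} and to Carlitz \cite{Carlitz54}.
Lemma~\ref{lem:fp} is the case $n=0$, $t=1$ of Carlitz's congruence. Both are
proved here in a few lines. What we add is the observation that they already
suffice: the evaluation of $f(p^j)$ modulo $p^j$ can be omitted, and the
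exceptions at $p=2$ disappear with it. The period we obtain is longer than the
one in \cite{BO,Kallat1}, but its length plays no part in
Theorem~\ref{thm:main}.

For Theorem~\ref{thm:gamma} we only shorten the existing argument. In
\cite{OR} the series \eqref{eqn:gamma} is reached by interpolating counts of
cyclic derangements and arrangements one variable at a time, using criteria on
Mahler coefficients. Buckingham \cite{Buck1,Buck2} constructs
$\Gamma_p(\,\cdot\,,r)$ with operators on a space of continuous functions. We
start from the series and keep only the bound $|k!|_p$ on its $k$th term, an
estimate present in both approaches.

\subsection*{Notation}

Throughout, $\NN=\{0,1,2,\ldots\}$. For $a,b\in\QQ_p$, the congruence
$a\equiv b\pmod N$ means $a-b\in N\ZZ_p$. The coefficient of $X^n$ in a power
series $G$ is $[X^n]G$. The falling factorial
$\fall{x}{k}=x(x-1)\cdots(x-k+1)$ is a polynomial in $x$ with integer
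coefficients. We have $\fall{x}{0}=1$, and $\fall{n}{k}=0$ for integers
$k>n\ge0$.

\section{Preliminaries}\label{sec:prelim}

We collect here the elementary facts about $\ZZ_p$ that will be used.

Suppose that $f\colon\NN\to\ZZ_p$ and that, for every $j\ge1$, some power of
$p$ is a period of $f$ modulo $p^j$. This says that $f$ is uniformly
continuous on the dense subset $\NN$ of $\ZZ_p$, so $f$ is $p$-adically
continuous.

The residue classes modulo $p^j$ that are congruent to $1$ modulo $p$ form a
group of order $p^{j-1}$. This gives Euler's congruence in the form
\begin{equation}\label{eqn:euler}
  u^{p^j}\equiv1\pmod{p^j}\qquad\text{for }u\in1+p\ZZ_p.
\end{equation}

Two more facts are needed for Theorem~\ref{thm:gamma} only. By
\eqref{eqn:euler}, the class of $u^n$ modulo $p^j$ depends only on the classes
of $n\in\ZZ$ and $u\in1+p\ZZ_p$ modulo $p^j$. Hence $(n,u)\mapsto u^n$ extends
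to a continuous map $(s,u)\mapsto u^s$ from $\ZZ_p\times(1+p\ZZ_p)$ to
$\ZZ_p$; this is the power that appears in \eqref{eqn:gamma}. Finally,
$r\mapsto\exp_p(qr)$ is a continuous homomorphism from $\ZZ_p$ to $1+p\ZZ_p$
\cite[Chapter~5, \S4]{Robert}.

\section{\texorpdfstring{$p$}{p}-adic continuity via periodicity}

This section contains the proof of Theorem~\ref{thm:main}, followed by its
application to permutations. We fix $f\colon\NN\to\QQ_p$ with $f(0)=1$.

\subsection{The recurrence and two congruences}

Differentiating \eqref{eqn:mvalues} and comparing coefficients of $X^n/n!$
gives
\begin{equation}\label{eqn:rec}
  f(n+1)=\sum_{k=0}^n\fall{n}{k}\,m_{k+1}\,f(n-k).
\end{equation}
In particular, if every $m_k$ lies in $\ZZ_p$, then so does every $f(n)$.

\begin{lemma}\label{lem:shift}
If every $m_k$ lies in $\ZZ_p$, then for all $n,t\in\NN$ and $N\ge1$,
\[
  f(n+tN)\equiv f(N)^tf(n)\pmod N.
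\]
\end{lemma}

\begin{proof}
It is enough to treat $t=1$ and iterate. We use strong induction on $n$, the
case $n=0$ being $f(0)=1$. Modulo $N$ we have
$\fall{(n+N)}{k}\equiv\fall{n}{k}$, and the right side is zero for $k>n$. So
\eqref{eqn:rec} and the induction hypothesis give
\[
  f(n+1+N)\equiv\sum_{k=0}^n\fall{n}{k}\,m_{k+1}\,f(n-k+N)
  \equiv f(N)f(n+1)\pmod N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fp}
If every $m_k$ lies in $\ZZ_p$, then $f(p)\equiv m_1-m_p\pmod p$.
\end{lemma}

\begin{proof}
Expanding the exponential in \eqref{eqn:mvalues} gives
\[
  f(p)=\sum_{i=1}^p\frac{p!}{i!}\,[X^p]\,g(X)^i.
\]
For $1<i<p$ the integer $p!/i!$ is divisible by $p$, while $[X^p]g(X)^i$ is a
sum of products of numbers $m_k/k$ with $k<p$ and so lies in $\ZZ_p$. The
terms $i=p$ and $i=1$ add up to $m_1^p+(p-1)!\,m_p$, which is congruent to
$m_1-m_p$ by the theorems of Fermat and Wilson.
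\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $m_1\in\ZZ_p$, so that both lemmas apply.
Lemma~\ref{lem:shift} with $n=0$ and $N=p$, Fermat's theorem, and
Lemma~\ref{lem:fp} give, for every $j\ge1$,
\begin{equation}\label{eqn:multiplier}
  f(p^j)\equiv f(p)^{p^{j-1}}\equiv f(p)\equiv m_1-m_p\pmod p.
\end{equation}

If $f$ is $p$-adically continuous, then $f(p^j)\to f(0)=1$, and
\eqref{eqn:multiplier} yields \eqref{eqn:criterion}.

Conversely, if \eqref{eqn:criterion} holds, then $f(p^j)\in1+p\ZZ_p$ by
\eqref{eqn:multiplier}. Lemma~\ref{lem:shift} with $t=N=p^j$, followed by
\eqref{eqn:euler}, gives
\[
  f(n+p^{2j})\equiv f(p^j)^{p^j}f(n)\equiv f(n)\pmod{p^j}
  \qquad\text{for all }n\in\NN.
\]
Thus $p^{2j}$ is a period of $f$ modulo $p^j$ for every $j$, and $f$ is
$p$-adically continuous.

There remains the case $|m_1|_p>1$. Here \eqref{eqn:criterion} fails, because
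$m_p\in\ZZ_p$. By induction on $n$, the term $k=0$ of \eqref{eqn:rec} is
strictly the largest in absolute value and $|f(n)|_p=|m_1|_p^n$. So $f(p^j)$
does not tend to $f(0)$, and continuity fails too.\qed

\begin{example}
The period $p^{2j}$ cannot always be replaced by $p^j$. Take $p=2$ and
$g(X)=X^2/2$, so that \eqref{eqn:criterion} holds and
\[
  (f(n))=(1,\,0,\,1,\,0,\,3,\,0,\,15,\,0,\,105,\,\ldots).
\]
Modulo $4$, a shift by $4$ multiplies this sequence by $f(4)=3$, and a second
shift is needed to restore it.
\end{example}

\subsection{Permutations with prescribed cycle lengths}

The recurrence also gives the combinatorial application in \cite{OR}. Let $L$
be a set of positive integers with indicator function $\chi_L$, and let
$d_n^L$ count the elements of $S_n$ having no cycle length outside $L$.

\begin{corollary}[\cite{OR}]
For $\alpha\in\ZZ$, the function $n\mapsto\alpha^nd_n^L$ has $m$-values
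$m_k=\alpha^k\chi_L(k)$. It is $p$-adically continuous exactly when
$\alpha(\chi_L(1)-\chi_L(p))\equiv1\pmod p$.
\end{corollary}

\begin{proof}
In $S_{n+1}$ there are $\fall{n}{k}$ cycles of length $k+1$ through the point
$n+1$, so
\[
  d_{n+1}^L=\sum_{k=0}^n\fall{n}{k}\,\chi_L(k+1)\,d_{n-k}^L.
\]
After multiplication by $\alpha^{n+1}$ this is \eqref{eqn:rec} with
$m_k=\alpha^k\chi_L(k)$. The relations \eqref{eqn:rec} determine the
$m$-values successively, since $m_{n+1}$ occurs with coefficient $n!$. Now
apply Theorem~\ref{thm:main} and use $\alpha^p\equiv\alpha\pmod p$.
\end{proof}

\section{Interpolating the incomplete gamma function}

We prove Theorem~\ref{thm:gamma} by checking that \eqref{eqn:gamma} converges
uniformly and that at positive integers it terminates with the right value.

\subsection{The classical values}

For a polynomial $P$, the function $-e^{-t}(P+P'+P''+\cdots)$ is an
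antiderivative of $e^{-t}P$. Taking $P=t^{n-1}$ gives the familiar formula
\begin{equation}\label{eqn:classical}
  e^r\,\Gamma(n,r)=\sum_{k=0}^{n-1}r^{n-1-k}\,k!\binom{n-1}{k}
\end{equation}
for positive integers $n$ and $r$.

\subsection{Proof of Theorem~\ref{thm:gamma}}

The polynomial $\binom{s-1}{k}$ maps $\ZZ$ into $\ZZ$, and hence $\ZZ_p$ into
$\ZZ_p$. By \S\ref{sec:prelim}, the $k$th summand in \eqref{eqn:gamma} is
therefore a continuous function of $(s,r)$ with values in $k!\,\ZZ_p$. Since
$|k!|_p\to0$, the series converges uniformly. The factor $\exp_p(qr)$ is
continuous and integral as well, so $\Gamma_p$ is continuous with values in
$\ZZ_p$.

Now let $n$ and $r$ be positive integers with $r\equiv1\pmod p$. At $s=n$ the
summands with $k\ge n$ vanish, and by \eqref{eqn:classical} the others add up
to the integer $e^r\Gamma(n,r)$. As
$\exp_p(qr)=\exp_p(q)^r=\tau_p(e^{-r})$, we obtain
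$\Gamma_p(n,r)=\tau_p\Gamma(n,r)$.\qed

\subsection{A question}

O'Desky and Richman ask for a version of Theorem~\ref{thm:main} without the
integrality hypothesis. Our proof suggests a first step. Every $p$-adically
continuous $f$ with $f(0)=1$ satisfies a weak form of Lemma~\ref{lem:shift},
namely that $f(n+p^j)-f(p^j)f(n)\to0$ uniformly in $n$ as $j\to\infty$. Which
growth conditions on the $m$-values imply this property?

\end{document}
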